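\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\H{\mathbb{H}}
\def\cC{\mathcal{C}}
\def\cP{\mathcal{P}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}

\begin{document}
\title{On the multifractal behaviour of the eigenvectors of large random Toeplitz matrices with a Cauchy symbol.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract} We study the Hermitian Toeplitz matrix whose symbol is a discrete Cauchy white noise. The Fourier transforms of its central eigenvectors are shown to be multifractal, and their fractal dimensions are computed for every $q>0$. The typical dimensions are $D_q=1-q/2$ up to a freezing transition at $q=\sqrt2$. The averaged dimensions obey the same formula up to $q=3/2$, and equal $1/(8(q-1))$ beyond. The proof uses an exactly solvable rational interpolation problem.

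\section{Introduction.}
\subsection{The problem and the results.}
Put $N=2n$ and $\theta_j=2\pi j/N$. Let $V_0,\ldots,V_{N-1}$ be independent variables with the Cauchy density $g(v)=1/(\pi(1+v^2))$, and let $T$ be the $n\times n$ Hermitian Toeplitz matrix
\begin{equation}\label{eq:T}
T_{kl}=\frac1N\sum_{j=0}^{N-1}V_j\,e^{-i(k-l)\theta_j},\qquad 0\le k,l\le n-1 .
\end{equation}
The Fourier intensities of a unit vector $\psi\in\mathbb C^n$, and their moments, are
\[
\mu_j=\frac1N\Big|\sum_k\psi_ke^{ik\theta_j}\Big|^2,\qquad I_q=\sum_{j=0}^{N-1}\mu_j^q .
\]
Thus $I_1=1$. We pick $\psi$ among the unit eigenvectors $\psi_i$ of $T$ whose eigenvalues $\lambda_i$ lie in $[-\delta_n,\delta_n]$, where $0<\delta_n=O(n^{-1/2})$ is any sequence. Precisely, we use the probability $\mathbf P$ given by
\[
\mathbf E F=\frac{\E\sum_{|\lambda_i|\le\delta_n}F(\psi_i)}{\E\,\#\{i:|\lambda_i|\le\delta_n\}} .
\]
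Set $\tau(q)=(q-1)(1-q/2)$. We prove (Theorem \ref{th:typ}) that, in $\mathbf P$--probability,
\begin{equation}\label{eq:typ}
-\frac{\log I_q}{\log n}\longrightarrow
\begin{cases}\tau(q),&0<q\le\sqrt2,\\ (\frac32-\sqrt2)\,q,&q\ge\sqrt2,\end{cases}
\end{equation}
and (Theorem \ref{th:av}) that
\begin{equation}\label{eq:av}
-\frac{\log \mathbf E I_q}{\log n}\longrightarrow
\begin{cases}\tau(q),&0<q\le3/2,\\ 1/8,&q\ge3/2.\end{cases}
\end{equation}
Dividing these exponents by $q-1$ gives the typical and the averaged fractal dimensions $D_q$.

\subsection{Motivation.}
A vector spread evenly over all frequencies has $D_q=1$, and a localized vector has $D_q=0$. At an Anderson transition, $D_q$ is expected to be a nonconstant function of $q$ \cite{EM}. This function is usually accessible only by simulation or by perturbation theory. In particular, it is debated whether $(q-1)D_q$ is exactly a parabola at the quantum Hall transition; see \cite{MSZ}.

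The matrix (\ref{eq:T}) is the compression of an i.i.d. potential to half of the Fourier modes. With Gaussian $V_j$, it would be the usual Hermitian Toeplitz matrix with independent Gaussian diagonals. Bogomolny \cite{B} and Bogomolny and Giraud \cite{BG21} found numerically that this ensemble behaves like a system at an Anderson transition, with eigenvectors that are multifractal in Fourier space. This raises the problem of computing $D_q$ for random Toeplitz matrices.

We solve it at the centre of the spectrum for Cauchy disorder, the classical choice of Lloyd \cite{L}. Our proof needs the Cauchy law. It does not cover the Gaussian ensemble, nor energies away from the centre.

\subsection{On previous work.}
Limiting eigenvalue distributions of random Toeplitz matrices were obtained in \cite{BDJ,HM}. Sen and Vir\'ag \cite{SV} proved that the limit has a bounded density. They used a representation of the type (\ref{eq:T}) and spectral averaging, as we do in section \ref{sec:red}.

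The closest works are \cite{B,BG21}, which are numerical and heuristic. They predict a level compressibility $\chi=1/2$. Combined with the relation $\chi+D_1=1$ conjectured in \cite{BG11}, this suggests $D_1=1/2$, in agreement with (\ref{eq:typ}). Our exponent $\tau(q)-(q-1)=q(1-q)/2$ also has the symmetry $q\leftrightarrow1-q$ predicted in \cite{MFME}.

A parabolic spectrum with freezing was derived in the physics literature for two-dimensional Dirac fermions in a random vector potential \cite{CMW}. There the zero mode is by construction the exponential of a Gaussian field. Here a Gaussian field appears only in the limit, and its variance has to be found. Eigenvectors conditioned on their energy were recently analysed for the Rosenzweig--Porter model in \cite{FSS}. We know of no earlier determination of the function $D_q$ for a random Toeplitz ensemble.

We borrow several tools. Proposition \ref{prop:law} is a probabilistic form of the computation of the volume of the amoeba of a linear space by Nisse and Passare \cite{NP}, which rests on a Jacobian identity from \cite{MN}. Changes of variables of size $1/N$ in Coulomb gas integrals go back to Johansson \cite{J}. The truncated second moment argument of section \ref{sec:typ} is Kistler's \cite{K}, applied to random matrices in \cite{ABB}.

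\subsection{Overview of the paper.}
In section \ref{sec:interp}, we interpolate independent Cauchy data by a ratio $r/p$ of trigonometric polynomials. We find the exact law of $Q=p^2+r^2$ for arbitrary nodes. In section \ref{sec:red}, we show that a central eigenvector of $T$ is described by $p$, the nodes being $\theta_1,\ldots,\theta_{N-1}$.

Sections \ref{sec:laplace} and \ref{sec:error} contain the main estimate: the harmonic extension of $\log Q$ has the Laplace transform of a logarithmically correlated Gaussian field, down to the scale $N^{\epsilon-1}$. An exponential tilt of this field is almost equivalent to a displacement of the nodes. The displacement produces the Gaussian factor, and what remains is a determinant close to $1$.

In section \ref{sec:micro}, we pass from the scale $N^{\epsilon-1}$ to the individual values $Q(\theta_j)$. Sections \ref{sec:typ} and \ref{sec:av} establish (\ref{eq:typ}) and (\ref{eq:av}).

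\section{Notations and a useful lemma.}
We put $m=n-1$ and $\Lambda=\log N$, and always take $N$ large. For an angle $\theta$, $|\theta|$ is its distance to $2\pi\mathbb Z$. Constants $C,c>0$, and those implied by $O$ and $\asymp$, may depend on fixed parameters such as $q,\epsilon,A$. They do not depend on $N$ or on the positions of the points involved. A quantity is \emph{negligible} if it is $O(N^{-A})$ for every $A$.

Let $\H=\{t:\im t>0\}/2\pi\mathbb Z$, with area measure $d^2t$. We shall use the kernel
\begin{equation}\label{eq:C}
\cC(w,w')=-\log|1-e^{i(w-\bar w')}|=\log^+\frac1{|\re(w-w')|+\im w+\im w'}+O(1).
\end{equation}
The derivatives of order $k=1,2$ of $\cC(\theta+is,\theta'+is')$ in $s,s'$ are $O(|\theta-\theta'|^{-k})$. For real nodes $x=(x_j)$, we write $\Delta(x)=\prod_{j<l}|e^{ix_j}-e^{ix_l}|$.

Let $\cP_k$ be the space of real homogeneous polynomials of degree $k$ in $(\cos\frac\theta2,\sin\frac\theta2)$. It has dimension $k+1$, and a nonzero element has at most $k$ zeros in $[0,2\pi)$. Its complexification consists of the functions $e^{-ik\theta/2}\Phi(e^{i\theta})$ with $\Phi$ a polynomial of degree at most $k$.

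The grid $(\theta_j)$ has twice as many points as are needed to determine a polynomial of degree $m$. This has the following consequences.

\begin{lemma}\label{le:samp}
Let $Q(\theta)=|\Phi(e^{i\theta})|^2$ with $\deg\Phi\le m$. Put $Q_j=Q(\theta_j)$ and $S=\sum_jQ_j$.

(i) For $q>0$, $\;Q(\theta)^q\le C\sum_jQ_j^q(1+N|\theta-\theta_j|)^{-2}$.

(ii) Fix $k\ge1$, $A>0$ and $\epsilon\in(0,1)$. Let $Q_j^*$ be the $k$-th largest of the $Q_l$ with $l\ne0$ and $|\theta_l-\theta_j|\le N^{\epsilon-1}$. Then $Q_j\le CQ_j^*+N^{-A}S$.
\end{lemma}
{\bf Proof.} Fix a large integer $M$. Let $d=\lfloor n/(2M)\rfloor$ and $D(z)=(d^{-1}\sum_{l<d}z^l)^M$. Then $D(1)=1$ and $|D(e^{i\theta})|\le C(1+N|\theta|)^{-M}$. The Lagrange polynomials of the $N$-th roots of unity are bounded by $1$ on the circle. Interpolating $\Phi(z)D(ze^{-i\theta})$ therefore gives
\[
Q(\theta)^{1/2}\le C\max_jQ_j^{1/2}(1+N|\theta-\theta_j|)^{2-M},
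\]
which implies (i).

For (ii), let $J$ consist of $0$ and of the indices of the $k-1$ largest values among those defining $Q^*_j$. We may assume $j\in J$. With $z_l=e^{i\theta_l}$, the polynomial
\[
z\,\Phi(z)D(z/z_j)\prod_{l\in J\setminus\{j\}}\frac{z-z_l}{z_j-z_l}
\]
has degree less than $N$ and no constant term. Its values at the $z_l$ thus sum to zero, so that
\[
Q_j^{1/2}\le C\sum_{l\notin J}Q_l^{1/2}(1+N|\theta_l-\theta_j|)^{k-M}.
\]
We split the sum at $|\theta_l-\theta_j|=N^{\epsilon-1}$ and take $M$ large. $\blacksquare$

\section{Study of a random interpolation problem.}\label{sec:interp}
Let $x_1<\dots<x_{2m+1}$ lie in $[0,2\pi)$, and let $\alpha_1,\ldots,\alpha_{2m+1}$ be independent and uniform modulo $\pi$. We look for a nonzero $\varphi=p+ir$, with $p,r\in\cP_m$, such that
\begin{equation}\label{eq:interp}
r(x_j)=\tan(\alpha_j)\,p(x_j),\qquad1\le j\le2m+1 .
\end{equation}
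The expectation is denoted $\E_x$. For a complex vector $c$ with $\sum c_j=0$, we put $F_c(t)=\frac12\sum_jc_j\cot\frac{t-x_j}2$.

\begin{proposition}\label{prop:law}
Almost surely, $\varphi$ is unique up to a real factor, which can be chosen so that on the real line
\[
|\varphi(\theta)|^2=Q(\theta):=\prod_{k=1}^m|1-e^{i(t_k-\theta)}|^2,\qquad t_1,\ldots,t_m\in\H .
\]
Given $Q$, the angle $\arg\varphi(\theta)$ is uniform modulo $\pi$ for each $\theta$. The density of $t=(t_k)$ is
\begin{equation}\label{eq:dens}
C_m\Big|\det\big[F_j(t_k),\,F_j(\bar t_k)\big]_{j\le2m,\,k\le m}\Big|=\frac{\Delta(x)\,\mathcal D(t)}{\prod_jQ(x_j)} ,
\end{equation}
where $F_j(t)=\frac12\cot\frac{t-x_j}2-\frac12\cot\frac{t-x_{2m+1}}2$. Neither $C_m$ nor the function $\mathcal D$ depends on $x$.
\end{proposition}
{\bf Proof.} There are $2m+2$ unknowns, so a nonzero solution exists. Suppose that the greatest common divisor of $p$ and $r$ has degree $d\ge1$. The reduced pair depends on $2(m-d)+1$ projective parameters and meets at least $2m+1-d$ of the conditions. This has probability zero. If $p,r$ are coprime and $(p',r')$ is another solution, then $pr'-rp'\in\cP_{2m}$ has $2m+1$ zeros. It vanishes identically, and the two solutions are proportional.

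Multiplying $\varphi$ by $e^{i\beta}$ adds $\beta$ to each $\alpha_j$ and preserves $Q$. This proves the claim on $\arg\varphi$.

On the complex projective space of the $\varphi$, which has dimension $m$, consider the locally holomorphic map
\[
\ell=\big(\log(\varphi(x_j)/\varphi(x_{2m+1}))\big)_{j\le2m}.
\]
By the first paragraph, $\im\ell$ is a bijection onto $(\mathbb R/\pi\mathbb Z)^{2m}$ up to null sets. The class of $\varphi$ thus has density $\pi^{-2m}|\mathrm{Jac}\,\im\ell|$. Since multiplication by $i$ has real determinant $1$, we have $|\mathrm{Jac}\,\im\ell|=|\mathrm{Jac}\,\re\ell|$. We take the zeros of $\varphi$ as coordinates. They are obtained by choosing $t_k$ or $\bar t_k$ for each $k$, and the $2^m$ choices give the same value $2\re\ell_j=\log(Q(x_j)/Q(x_{2m+1}))$. The derivatives of this function in $t_k$ and $\bar t_k$ are $F_j(t_k)$ and $F_j(\bar t_k)$. This gives the left side of (\ref{eq:dens}).

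Finally, with $z=e^{it}$ and $\zeta_j=e^{ix_j}$,
\[
F_j(t)=\frac{iz(\zeta_j-\zeta_{2m+1})}{(z-\zeta_j)(z-\zeta_{2m+1})}.
\]
By Cauchy's formula, the determinant has modulus $\Delta(x)\prod_{k<l}|z_k-z_l|/\prod_{k,j}|z_k-\zeta_j|$, where the $z_k$ run over the $2m$ points $e^{it_k},e^{i\bar t_k}$. This has the form of the right side. $\blacksquare$\\

For a weight $W\ge0$ on $\H$, we define the Hermitian form
\[
H_W(c,d)=\int_\H\Big(F_c(t)\overline{F_d(t)}-F_c(\bar t)\overline{F_d(\bar t)}\Big)W(t)\,d^2t .
\]
\begin{lemma}\label{le:pf}
If these integrals converge absolutely, then
\[
\Big(\E_x\prod_kW(t_k)\Big)^2=\frac{\det H_W}{\det H_1},
\]
the determinants being taken on $\{c\in\mathbb C^{2m+1}:\sum c_j=0\}$. Moreover, for any number of increasing nodes in $[0,2\pi)$, and with $\hat c_k=\sum_jc_je^{-ikx_j}$,
\begin{equation}\label{eq:H1}
H_1(c,d)=\pi\lim_{R\to\infty}\sum_{0<|k|\le R}\frac{\hat c_k\overline{\hat d_k}}k=i\pi^2\sum_{j,l}\mathrm{sgn}(l-j)\,c_j\bar d_l .
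\end{equation}
In particular, $H_1$ does not depend on the positions of the nodes.
\end{lemma}
{\bf Proof.} The determinant in (\ref{eq:dens}) is $i^m$ times a real number. It does not vanish on the connected set where the $t_k$ are distinct, so its phase is constant. We expand it in $2\times2$ minors and integrate against $\prod W(t_k)$. By de Bruijn's formula \cite{dB}, the result is $m!$ times the Pfaffian of the matrix with entries $\int(F_j(t)F_l(\bar t)-F_j(\bar t)F_l(t))W\,d^2t$. Dividing by the case $W=1$ and squaring gives the first claim.

The first equality in (\ref{eq:H1}) follows from $F_c(t)=-i\sum_{k\ge1}\hat c_ke^{ikt}$ on $\H$, and from the analogous expansion below the real axis. The second follows from $2\sum_{k\ge1}\sin(kx)/k=\pi\,\mathrm{sgn}(x)-x$ for $-2\pi<x<2\pi$. The linear term disappears because $\sum c_j=\sum d_j=0$. $\blacksquare$\\

From now on, $\P$ and $\E$ refer to the nodes $x^0=(\theta_1,\ldots,\theta_{N-1})$, with $\tan\alpha_j=(-1)^jV_j$. For all $0\le j<N$, we write
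\[
p_j=p(\theta_j),\quad Q_j=Q(\theta_j),\quad\alpha_j=\arg\varphi(\theta_j),\quad S=\sum_jQ_j,\quad S_p=\sum_jp_j^2 .
\]
Then $p_j^2=Q_j\cos^2\alpha_j$. Let the numbers $c_j\ge0$ be functions of $Q$. Markov's inequality applied to $\sum c_j\mathbf 1_{|\cos\alpha_j|<\delta}$, and Jensen's inequality, give
\begin{equation}\label{eq:phase}
\P\Big(\sum c_j|\cos\alpha_j|^{2q}<\tfrac12\delta^{2q}\sum c_j\,\Big|\,Q\Big)\le C\delta,\qquad
\E(S_p^{-s}\,|\,Q)\le CS^{-s}\quad(0<s<\tfrac12).
\end{equation}

\section{Use of spectral averaging.}\label{sec:red}
To $\psi\in\mathbb C^n$ we associate $p(\theta)=e^{-im\theta/2}\sum_k\psi_ke^{ik\theta}$. The equation $T\psi=\lambda\psi$ says that the vector $((V_j-\lambda)p(\theta_j))_j$ is orthogonal to all $(f(\theta_j))_j$, $f\in\cP_m$. For $f,r\in\cP_m$, we have $\sum_j(-1)^jf(\theta_j)r(\theta_j)=0$, because $fr$ has degree less than $n$. Counting dimensions, $T\psi=\lambda\psi$ holds if and only if
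\begin{equation}\label{eq:eig}
r(\theta_j)=(-1)^j(V_j-\lambda)\,p(\theta_j),\qquad0\le j<N,
\end{equation}
for some $r$ in the complexification of $\cP_m$.

Almost surely, the spectrum is simple and no $\mu_j$ vanishes. Indeed, this means that each vector $(e^{-ik\theta_j})_k$ is cyclic for $T$, which is the nonvanishing of a polynomial in $V$. It holds for the tridiagonal matrix given by $V_j=2\cos(\theta_j-\beta)$ with generic $\beta$.

We may thus take $p$ and $r$ real. For an eigenvector we define $p_j$, $Q_j=p(\theta_j)^2+r(\theta_j)^2$, $S$ and $S_p$ as above, so that $\mu_j=p_j^2/S_p$. We use this formula for $\mu_j$ in the interpolation problem too, and in both settings we put $u_j=Q_j/S$.

\begin{proposition}\label{prop:red}
There is a random variable $L>0$, with $\sup_N\E L^s<\infty$ for every real $s$, such that the following holds. Let $G\ge0$ be a function of $(p_j^2,Q_j)_j$, homogeneous of degree $0$, and let $G_j$ be its value after the cyclic shift that brings $j$ to $0$. Then
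\begin{equation}\label{eq:red}
\mathbf E\sum_ju_jG_j=\E\Big(2L\,\frac{S_p}S\,G\Big).
\end{equation}
In particular, shift invariant events of vanishing $\P$--probability have vanishing $\mathbf P$--probability.
\end{proposition}
{\bf Proof.} Let $\im z>0$. By the residue theorem, each $V_j$ can be replaced by $-i$ in $\E(T-z)^{-1}$. Hence the mean density of eigenvalues is $ng$.

By cyclic symmetry, the numerator of the left side of (\ref{eq:red}) is $N\,\E\sum_{|\lambda_i|\le\delta_n}u_0G$. Fix $V_1,\ldots,V_{N-1}$. We have $\partial\lambda_i/\partial V_0=\mu_0$, so we can change variables from $V_0$ to $\lambda=\lambda_i$. For almost every $\lambda$, the equations (\ref{eq:eig}) with $j\ne0$ determine $(p,r)$ up to a factor, and $p(0)\neq0$. The remaining equation gives $V_0=\lambda+r(0)/p(0)$. We now translate $V_1,\ldots,V_{N-1}$ by $\lambda$. The numerator becomes
\[
N\int_{-\delta_n}^{\delta_n}\E\Big(L_\lambda\,g(\tan\alpha_0)\frac{u_0}{\mu_0}G\Big)d\lambda,\qquad
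L_\lambda=\frac{g(\tan\alpha_0+\lambda)}{g(\tan\alpha_0)}\prod_{j\ne0}\frac{g(V_j+\lambda)}{g(V_j)} .
\]
Since $g(\tan\alpha_0)u_0/\mu_0=S_p/(\pi S)$, we obtain (\ref{eq:red}) with $L=\int_{-\delta_n}^{\delta_n}L_\lambda\,d\lambda/(2\arctan\delta_n)$.

Each factor of $L_\lambda$ is $1+O(\lambda)$ uniformly. Those with $j\ne0$ are independent with mean $1$. Thus $\E L_\lambda^s\le C(1+C\lambda^2)^N\le C$, and Jensen's inequality bounds the moments of $L$. $\blacksquare$\\

For each $\gamma>0$, we therefore have $N^{-\gamma}\le L\le N^\gamma$ outside an event of negligible probability.

\section{Expression of the Laplace transform obtained by moving the nodes.}\label{sec:laplace}
The bounded harmonic extension of $\log Q$ to $\H$ is
\[
X(w)=\sum_{k=1}^m\log|1-e^{i(t_k-\bar w)}|^2 .
\]
Let $X^g$ be the Gaussian field on $\H$ with mean $\cC(w,0)$ and covariance $\cC(w,w')$.

\begin{theorem}\label{th:lap}
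Fix $A,\epsilon>0$ and let $N^{\epsilon-1}\le y\le1$. For at most $A$ points $w_l$ with $\im w_l\ge y$, and real numbers $|\beta_l|\le A$,
\[
\E\exp\sum_l\beta_lX(w_l)=\Big(1+O\Big(\frac{\Lambda^4}{Ny}\Big)\Big)\,\E\exp\sum_l\beta_lX^g(w_l).
\]
\end{theorem}
It follows that the same comparison holds when $\P$ is tilted by $e^{\beta X(w_0)}$ with $\im w_0\ge y$, provided $\beta\,\cC(\cdot,w_0)$ is added to the mean of $X^g$.

The proof occupies this section and the next one. Put
\[
a(t)=\sum_l\beta_l\log(1-e^{i(t-\bar w_l)})=\sum_{k\ge1}a_ke^{ikt}.
\]
Then $\sum\beta_lX(w_l)=2\re\sum_ka(t_k)$, while
\begin{equation}\label{eq:gauss}
\log\E\exp\sum\beta_lX^g(w_l)=\tfrac12\sum_kk|a_k|^2-\re a(0).
\end{equation}
On $\im t\ge-3y/4$ we have $|a|\le C\Lambda$. Let $P$ be the Taylor polynomial of degree $n$ of $e^{-a}$ in the variable $z=e^{it}$. By Cauchy's estimates, $a+\log P$ is negligible on $\im t\ge-y/2$. We may therefore replace $a$ by $-\log P$, and do so.

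We define
\[
v(t)=-i\big(a(t)-\overline{a(\bar t)}\big)-2\im a(0),\qquad\xi(t)=t+v(t)/N .
\]
The function $v$ is real on the real line, and $v(0)=0$. On $|\im t|\le y/3$, it satisfies $|v|\le C\Lambda$ and $|v'(t)|\le C\,M(\re t)$, where $M(x)=\sum_l(y+|x-\re w_l|)^{-1}$. We note that
\begin{equation}\label{eq:M}
\sup M\le C/y,\qquad\int_0^{2\pi}M\le C\Lambda,\qquad\int_0^{2\pi}M^2\le C/y .
\end{equation}
Since $Ny\ge N^\epsilon$, the map $\xi$ has an analytic inverse $t(\xi)=\xi-\nu(\xi)/N$ on $|\im\xi|\le y/4$, and $|\nu'(\xi)|\le C\,M(\re\xi)$.

The displaced nodes are $x_j=t(\theta_j)$, $0\le j<N$. We have $x_0=0$, and we put $x=(x_1,\ldots,x_{N-1})$. The function $b=e^{iN\xi(t)}$ is a unimodular constant times $z^N\overline{P(1/\bar z)}/P(z)$. It is thus a Blaschke product of degree $N$, with $|b|\le|z|^n$ in the unit disc, and
\begin{equation}\label{eq:K}
P(z)(1-b)=\prod_{j=0}^{N-1}(1-ze^{-ix_j}).
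\end{equation}
Comparing the densities (\ref{eq:dens}) for the nodes $x^0$ and $x$, we get the exact formula
\begin{equation}\label{eq:move}
\E\prod_k|P(e^{it_k})|^{-2}=\frac{\Delta(x^0)}{\Delta(x)}\;\E_x\prod_k|h(t_k)|^2,\qquad h(t)=\frac{1-b}{1-e^{iNt}} .
\end{equation}

We evaluate the first factor. Differentiating (\ref{eq:K}) gives
\[
\prod_{l\ne j}|e^{ix_j}-e^{ix_l}|=e^{-\re a(x_j)}(N+v'(x_j)).
\]
Hence, with $f=\re a-\log(1+v'/N)$ on the real line,
\[
\log\frac{\Delta(x^0)}{\Delta(x)}=\frac12\sum_{j=0}^{N-1}f(x_j)-f(0).
\]
The function $f(t(\xi))$ extends analytically to $|\im\xi|\le y/4$, where it is $O(\Lambda)$. The sum is its trapezoidal sum, and so equals $\frac1{2\pi}\int_0^{2\pi}f\,(N+v')\,dt$ up to a negligible term. Now
\[
\frac1{2\pi}\int\re a\,(N+v')=\sum k|a_k|^2,\qquad\int(N+v')\log(1+v'/N)=O\Big(\frac1{Ny}\Big),
\]
where the second estimate uses $\int v'=0$ and (\ref{eq:M}). Thus $\log(\Delta(x^0)/\Delta(x))$ equals (\ref{eq:gauss}) up to $O(1/(Ny))$. It remains to control the second factor in (\ref{eq:move}).

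\section{Evaluation of the error term.}\label{sec:error}
\begin{proposition}\label{prop:err}
We have $\E_x\prod_k|h(t_k)|^2=1+O(\Lambda^4/(Ny))$.
\end{proposition}
We consider the forms $H_1$ and $D=H_{|h|^2}-H_1$ for the $N$ nodes $x_0,\ldots,x_{N-1}$. The integrals converge: the bracket in the definition of $H_W$, multiplied by $|1-b|^2$, is smooth and vanishes on the real line.

Let $e_k=(N^{-1}e^{ik\theta_j})_j$ for $1\le k\le N-1$. By Lemma \ref{le:pf}, we can compute $H_1$ as if $x_j=\theta_j$. It is diagonal in the basis $(e_k)$, with entries
\[
\sigma_k=\frac{\pi^2}N\cot\frac{\pi k}N .
\]
We have $\sigma_n=0$. For $k\ne n$, we put $\omega_k=|\sigma_k|^{-1/2}$ and $\bar k=\min(k,N-k)$, so that
\begin{equation}\label{eq:omega}
\omega_k^2\asymp N\bar k/|k-n| .
\end{equation}
The vectors $e_k-e_n$, $k\ne n$, form a basis of $\{c:c_0=0,\ \sum c_j=0\}$. Lemma \ref{le:pf} then gives
\begin{equation}\label{eq:B}
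\Big(\E_x\prod_k|h(t_k)|^2\Big)^2=\det(I+B),\qquad B_{kl}=\mathrm{sgn}(\sigma_k)\,\omega_k\omega_l\,D(e_k-e_n,e_l-e_n).
\end{equation}

We compute $D$ in the variable $\xi=x+is$. Since $|h|^2-1=O(e^{-n\im t})$ for $\im t\ge cy$, only the strip $0<s<y/20$ gives a non-negligible contribution. The function
\[
\Gamma(\xi,\xi')=\frac{t'(\xi)}2\cot\frac{t(\xi)-t(\xi')}2-\frac12\cot\frac{\xi-\xi'}2
\]
is analytic and polynomially bounded in $N$ for $|\im\xi|,|\im\xi'|\le y/5$. Since $t(\theta_j)=x_j$,
\[
i(1-e^{iN\xi})F_{e_k}(t(\xi))\,t'(\xi)=e^{ik\xi}+R_k(\xi),\qquad
R_k=\frac{i(1-e^{iN\xi})}N\sum_je^{ik\theta_j}\Gamma(\xi,\theta_j).
\]
Up to a negligible term, it follows that
\begin{equation}\label{eq:DPsi}
D(e_k,e_l)=\Psi(e^{ik\xi}+R_k,\;e^{il\xi}+R_l).
\end{equation}
Here $\Psi$ is the sesquilinear form whose matrix on the exponentials $e^{ik\xi}$, $k\in\mathbb Z$, is
\begin{align*}
\Psi_{kl}&=\int_0^{y/20}\big(e^{-(k+l)s}-e^{-(2N-k-l)s}\big)\int_0^{2\pi}e^{i(k-l)x}\,U(x+is)\,dx\,ds,\\
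U(\xi)&=|1-e^{iN\xi-i\nu(\xi)}|^{-2}-|1-e^{iN\xi}|^{-2}.
\end{align*}
We put $K=\Lambda^2/y$. Then $e^{-cKy}$ is negligible, and $K/N\le\Lambda^2N^{-\epsilon}$.

\begin{lemma}\label{le:R}
The Fourier coefficients of $R_k$ are $O(\Lambda^2/N)$. With a negligible error in (\ref{eq:DPsi}), we may drop $R_k$ if $\bar k>K$, and otherwise keep only its frequencies within distance $K$ of $0$ or $N$.
\end{lemma}
{\bf Proof.} The double Fourier coefficients of $\Gamma$ satisfy $|\hat\Gamma(d,d')|\le N^Ce^{-y(|d|+|d'|)/5}$. The sum over $j$ selects $d'\equiv-k$ modulo $N$. The entries of $\Psi$ grow at most at the exponential rate $y/20$ as their indices leave $[0,N]$. This proves the second claim.

For $|d|,|d'|\le K$, we compute $\hat\Gamma$ on the lines $\im\xi=0$ and $\im\xi'=1/K$, with $-\pi\le\re(\xi-\xi')\le\pi$. There
\[
|\Gamma(\xi,\xi')|\le\frac C{N|\xi-\xi'|}\Big(|\nu'(\xi)|+\int_0^1|\nu'(\xi+\rho(\xi'-\xi))|\,d\rho\Big).
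\]
We integrate first with $\xi-\xi'$ fixed, and use (\ref{eq:M}). The result is $O(\Lambda^2/N)$. $\blacksquare$

\begin{lemma}\label{le:Psi}
For $-K\le k,l\le N+K$, up to a negligible term,
\[
|\Psi_{kl}|\le C\,\frac{|N-k-l|}{N^2}\,\chi(k-l),
\]
where
\[
\chi(0)=\frac1{N^2y},\qquad\chi(d)=\frac\Lambda N\quad(0<|d|\le K),\qquad\chi(\pm N+d)=\frac\Lambda{1+|d|}\quad(|d|\le K),
\]
and $\chi=0$ elsewhere.
\end{lemma}
{\bf Proof.} Write $\nu(x+is)=\nu_1+i\nu_2$. The Fourier series of the Poisson kernel gives $U=\sum_{j\in\mathbb Z}e^{ijNx}U_j$, with
\[
U_j=\frac{e^{-|j|(Ns-\nu_2)-ij\nu_1}}{1-e^{-2(Ns-\nu_2)}}-\frac{e^{-|j|Ns}}{1-e^{-2Ns}} .
\]
As $\nu$ is real on the real line, $|\nu_2|\le CsM=o(Ns)$. We also have $|\partial_x\nu_1|\le CM$ and, by Cauchy's estimate, $|\partial_x\nu_2|\le CsM/y$. Put $E(s)=e^{-Ns/2}/(Ns)$.

The formulas $2\nu_1=\nu(x+is)+\nu(x-is)$ and $2i\nu_2=\nu(x+is)-\nu(x-is)$ extend $U_j$ analytically to $|\im x|\le y/20$. There $\im\nu_1=O(1)$ and $|\nu_2|\le Cs/y$, so $|U_j|\le Ce^{C|j|}E(s)$. The Fourier coefficient of $U_j$ of order $d$ is therefore at most $Ce^{C|j|-y|d|/20}E(s)$. Consequently, only a term with $|k-l+jN|\le K$ can contribute, and this forces $|j|\le1$.

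For real $x$, we have
\[
|U_0|\le CE(s)M/N,\qquad|U_{\pm1}|\le CE(s),\qquad|\partial_xU_{\pm1}|\le CE(s)M .
\]
Moreover $\int\nu_2\,dx=0$, because $\int\nu(x+is)\,dx$ does not depend on $s$. Taylor's formula at order two then gives
\[
\Big|\int U_0\,dx\Big|\le C\frac{E(s)}{(Ns)^2}\int\nu_2^2\,dx\le C\frac{E(s)}{N^2y}.
\]
By (\ref{eq:M}), the inner integral in $\Psi_{kl}$ is thus at most $CE(s)$ times $\chi(k-l)$ plus a negligible term. The other factor is at most $2|N-k-l|\,s\,e^{2Ks}$. Finally $\int_0^\infty se^{2Ks}E(s)\,ds\le C/N^2$. $\blacksquare$\\

{\bf Proof of Proposition \ref{prop:err}.} We split $B$ into four parts, ignoring negligible terms. We write $\|\cdot\|_2$ for the Hilbert--Schmidt norm.

\emph{The terms $\Psi_{kl}$ with $|k-l|\le K$.} Put $i=k-n$, $i'=l-n$ and $d=i-i'$. By (\ref{eq:omega}), the square of the entry is at most
\[
C\chi(d)^2\frac{(i+i')^2}{|ii'|}\le C\chi(d)^2\Big(4+\frac{d^2}{|ii'|}\Big).
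\]
For fixed $d$, the sum over $i$ is at most $C\chi(d)^2(N+|d|\Lambda)\le CN\chi(d)^2$. The squared norm of this part is thus $O(\Lambda^2K/N)$. Its trace is $O(N\chi(0))=O(1/(Ny))$.

\emph{The terms $\Psi_{kl}$ with $|k-l|\ge N-K$.} Here $j=\bar k+\bar l=N-|k-l|\le K$ and $|N-k-l|\le j$. The entry is $O(j\Lambda/N^2)$. This part has zero trace and norm $O(\Lambda K^2/N^2)$.

\emph{The terms coming from $e_n$.} We have $\Psi_{nn}=0$ and $|\Psi_{kn}|\le C|k-n|\Lambda N^{-3}\mathbf 1_{|k-n|\le K}$. These terms form two matrices of rank one. The trace norm of each is
\[
\Big(\sum_k\omega_k^2\Big)^{1/2}\Big(\sum_k\omega_k^2|\Psi_{kn}|^2\Big)^{1/2}\le CN\Lambda^{1/2}\cdot\frac{K\Lambda}{N^2}.
\]

\emph{The terms containing $R_k$ or $R_l$.} By Lemma \ref{le:Psi}, the row and column sums of $(|\Psi_{kl}|)$ are $O(K\Lambda^2/N^2)$. Indeed, $|N-k-l|\le3K$ when $|k-l|\ge N-K$. By Lemma \ref{le:R}, this part is supported on $\bar k,\bar l\le2K$, where $\omega_k\omega_l\le CK$. Its entries are $O(\Lambda^4K^2/N^3)$, so its trace and its norm are $O(\Lambda^4K^3/N^3)$.

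Altogether, $|\mathrm{Tr}B|+\|B\|_2^2\le C\Lambda^2K/N=C\Lambda^4/(Ny)$. Since $\det(I+B)=\exp(\mathrm{Tr}B+O(\|B\|_2^2))$, formula (\ref{eq:B}) proves the proposition. This also completes the proof of Theorem \ref{th:lap}. $\blacksquare$

\section{Behaviour of $Q$ at the scale of the grid.}\label{sec:micro}
In the rest of the paper, $y=N^{\epsilon-1}$ with $\epsilon$ small, and $w_j=\theta_j+iy$.

\begin{proposition}\label{prop:micro}
Let $\gamma,A>0$. For every small enough $\epsilon$, outside an event of probability $O(N^{-A})$,
\[
Q_j\le N^\gamma e^{X(w_j)}+N^{-A}S\qquad\text{for all }j .
\]
\end{proposition}
{\bf Proof.} Fix $j$, and a set $J$ of $k$ nonzero indices $l$ with $|\theta_l-\theta_j|\le y$. Let $x(\vartheta)$ be obtained from $x^0$ by replacing the nodes $\theta_J=(\theta_l)_{l\in J}$ by $\vartheta_1,\ldots,\vartheta_k$. Write $\langle\theta\rangle=|1-e^{i\theta}|$. The density (\ref{eq:dens}) has mass $1$ for all nodes, so for almost every $\vartheta$,
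\begin{equation}\label{eq:exact}
\E\,\frac{\prod_{l\in J}Q_l}{\prod_iQ(\vartheta_i)}=\frac{\Delta(x^0)}{\Delta(x(\vartheta))}
=\prod_{l\in J}\frac N{\langle\theta_l\rangle}\;\prod_i\frac{\langle\vartheta_i\rangle}{\langle N\vartheta_i\rangle}\;\frac{\prod_{i,l}\langle\vartheta_i-\theta_l\rangle}{\Delta(\theta_J)\Delta(\vartheta)} .
\end{equation}
We take geometric means, the $\vartheta_i$ being independent and distributed according to harmonic measure from $w_j$. The geometric mean of $Q(\vartheta_i)$ is $e^{X(w_j)}$. Those of $\langle\vartheta_i\rangle$, $\langle N\vartheta_i\rangle$, $\langle\vartheta_i-\theta_l\rangle$ and $\langle\vartheta_i-\vartheta_{i'}\rangle$ are, in this order,
\[
|1-e^{iw_j}|\le CNy\langle\theta_l\rangle,\qquad|1-e^{iNw_j}|\ge\tfrac12,\qquad|1-e^{i(w_j-\theta_l)}|\le2y,\qquad1-e^{-2y}\ge y .
\]
Also $\Delta(\theta_J)\ge cN^{-k(k-1)/2}$. By H\"older's inequality, the expectation of a geometric mean is at most the geometric mean of the expectations. Hence (\ref{eq:exact}) gives
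\[
\E\prod_{l\in J}\big(Q_le^{-X(w_j)}\big)\le C(Ny)^{k(k+3)/2}.
\]
There are at most $(Ny)^k$ sets $J$. With $Q_j^*$ as in Lemma \ref{le:samp}, we obtain $\E(Q_j^*e^{-X(w_j)})^k\le CN^{3k^2\epsilon}$. Choose $k\ge2(A+2)/\gamma$ and $\epsilon\le1/(3k^2)$. By Markov's inequality, $Q_j^*\le N^{\gamma/2}e^{X(w_j)}$ for all $j$, outside an event of probability $O(N^{-A})$. Lemma \ref{le:samp} (ii) concludes. $\blacksquare$\\

In the other direction, Jensen's inequality and Lemma \ref{le:samp} (i) give two deterministic bounds. For $q,s>0$,
\begin{equation}\label{eq:low}
\sum_jQ_j^q\ge cN\int_0^{2\pi}e^{qX(\theta+is)}d\theta .
\end{equation}
Next, let $(\rho_k)$ be the probability vector proportional to $(1+|\theta_k|/y)^{-2}$. For a vector $f$, write $\tilde f_j=\sum_k\rho_{j-k}f_k$. Then
\begin{equation}\label{eq:loc}
\tilde Q_j\ge c\,e^{X(w_j)} .
\end{equation}

\section{Typical behaviour of the moments.}\label{sec:typ}
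\begin{theorem}\label{th:typ}
For every $q>0$, (\ref{eq:typ}) holds in $\mathbf P$--probability. Consequently, $\max_j\mu_j=n^{\sqrt2-3/2+o(1)}$ in $\mathbf P$--probability.
\end{theorem}
We begin with the upper bound on $\sum Q_j^q$. For later use, we prove it also under the probability $\P_\beta$ obtained by tilting $\P$ by $e^{\beta X(iy)}$.

\begin{lemma}\label{le:up}
Assume that $\beta=0$ and $q>0$, or that $0\le\beta\le1/2$ and $q=1$. For $\gamma>0$ and $\epsilon$ small enough, $\P_\beta(\sum_jQ_j^q>N^{1+q^2/2+\gamma})\to0$.
\end{lemma}
{\bf Proof.} Let $\gamma'>0$ be small. We group the indices $j$ according to the dyadic number $d=2^ly$ such that $d/2<y+|\theta_j|\le d$. There are $O(\Lambda)$ groups, and the group $d$ has $O(Nd)$ elements. By Theorem \ref{th:lap}, (\ref{eq:C}) and the exponential Markov inequality,
\[
\P_\beta\big(X(id)>(1+\beta)\log(1/d)+\gamma'\Lambda\big)\le CN^{-\gamma'^2/2}.
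\]
For $j$ in the group $d$, the theorem also gives $\E_\beta\,e^{q(X(w_j)-X(id))}\le C(d/y)^{q^2/2}$. With probability tending to $1$, we thus have
\[
\sum_je^{qX(w_j)}\le N^{(q+1)\gamma'}\,Ny^{-q^2/2}\sum_dd^{\,1+q^2/2-q(1+\beta)} .
\]
The exponent of $d$ is nonnegative in both cases, so the last sum is $O(\Lambda)$.

We now apply Proposition \ref{prop:micro} with $\gamma'$ and a large $A$. Its exceptional event has vanishing $\P_\beta$--probability, because $d\P_\beta/d\P$ has second moment $O(N)$. The terms $N^{-A}S$ are absorbed, since $S^q\le N^q\sum Q_j^q$. $\blacksquare$\\

For the lower bound, we first control the coarse scales. Let $y_1=N^{-\eta_1}$ with $0<\eta_1<1$, and let $\kappa>0$. By Jensen's inequality, $\max_\theta e^{-\kappa X(\theta+iy_1)}\le Cy_1^{-1}\int e^{-\kappa X(\theta+iy_1/2)}d\theta$. The mean of $X^g$ is bounded below. Taking $\kappa=\gamma/\eta_1$ in Theorem \ref{th:lap}, we get
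\begin{equation}\label{eq:coarse}
\P\big(\min_\theta X(\theta+iy_1)\le-\gamma\Lambda\big)\le CN^{\eta_1-\gamma^2/(2\eta_1)} .
\end{equation}
This remains true after a tilt by $e^{\beta X(w)}$ with $\beta\ge0$ and $\im w\ge N^{\epsilon-1}$.

\begin{lemma}\label{le:down}
For $0<q<\sqrt2$ and $\gamma>0$, $\;\P(\sum_jQ_j^q<N^{1+q^2/2-\gamma})\to0$.
\end{lemma}
{\bf Proof.} Fix a large integer $R$, and $\gamma'>0$ with $q^2/2+q\gamma'<1$. Put $y_l=N^{-l/R}$, $\sigma=\Lambda/R$ and $I=[\pi/2,3\pi/2]$. For $\theta\in I$ and $1\le l\le R-2$, let
\[
Y_l(\theta)=X(\theta+iy_{l+1})-X(\theta+iy_l),\qquad W=\prod_le^{qY_l-q^2\sigma/2},\qquad W^*=W\prod_l\mathbf 1_{Y_l\le(q+\gamma')\sigma}.
\]
By (\ref{eq:C}), the Gaussian versions of the $Y_l$ have mean $O(1)$ and variance $\sigma+O(1)$. With $d=|\theta-\theta'|$, the covariance of $Y_l(\theta)$ and $Y_{l'}(\theta')$ is $O(1)$ unless $l=l'$ and $d<y_l$. It is always $O(y_1^2/d^2)$.

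Theorem \ref{th:lap} gives $\E W\asymp1$. Bounding $\mathbf 1_{Y_l>(q+\gamma')\sigma}$ by $e^{\gamma'(Y_l-(q+\gamma')\sigma)}$, it also gives $\E(W-W^*)\le Ce^{-\gamma'^2\sigma/2}$.

We turn to the second moment. If $d\ge\sqrt{y_1}$, then $\E W(\theta)W(\theta')=(1+o(1))\E W(\theta)\E W(\theta')$. If $y_1\le d<\sqrt{y_1}$, this expectation is bounded. If $d<y_1$, let $l\le R-2$ be the largest index with $d<y_l$. We bound each of the first $l$ factors of $W^*(\theta')$ by $e^{(q^2/2+q\gamma')\sigma}$. The product of the other factors and of $W(\theta)$ has bounded expectation. These pairs therefore contribute at most $Cy_le^{l(q^2/2+q\gamma')\sigma}=o(1)$.

Hence $\int_IW^*$ has variance $o(1)$, and $\int_IW\ge c$ with probability tending to $1$. We use (\ref{eq:low}) at height $y_{R-1}$, and (\ref{eq:coarse}) with $\eta_1=1/R$ at the level $-2\sigma$. With probability tending to $1$,
\[
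\sum Q_j^q\ge cN\,e^{(R-2)q^2\sigma/2-2q\sigma}.
\]
It remains to take $R$ large. $\blacksquare$\\

{\bf Proof of Theorem \ref{th:typ}.} Let $f_N(q)=\Lambda^{-1}\log\sum Q_j^q$. By the two lemmas, $f_N(q)\to1+q^2/2$ in probability for $q<\sqrt2$. The function $f_N$ is convex, and $f_N(q)/q$ is nonincreasing. These two facts force $f_N(q)\to\sqrt2\,q$ for $q\ge\sqrt2$. By (\ref{eq:phase}), the same limits hold with $p_j^2$ in place of $Q_j$. In particular $S_p=N^{3/2+o(1)}$.

Since $I_q=\sum|p_j|^{2q}/S_p^q$ and $3q/2-1-q^2/2=\tau(q)$, we obtain (\ref{eq:typ}) under $\P$. Proposition \ref{prop:red} transfers it to $\mathbf P$. The last claim follows from $\max\mu_j^q\le I_q\le N\max\mu_j^q$ on letting $q\to\infty$. $\blacksquare$

\section{Behaviour of the averaged moments.}\label{sec:av}
\begin{theorem}\label{th:av}
For every $q>0$, (\ref{eq:av}) holds.
\end{theorem}
Rare events now matter, and we need a bound on the lower tail of $S$.

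\begin{lemma}\label{le:tail}
Fix $0<\eta<1$, $s\ge0$ and $\gamma>0$. Put $y'=N^{\eta-1}$ and $Z=e^{sX(iy')}$. Then
\[
\E\big(Z\,\mathbf 1_{S\le N^{3/2-\eta/2-\gamma}}\big)\le N^{-\eta+\gamma}\,\E Z .
\]
\end{lemma}
{\bf Proof.} We work under the tilt by $Z$, and shift the mean of $X^g$ accordingly. Choose $\eta_1<\min(\gamma/2,1-\eta)$ so small that the bound (\ref{eq:coarse}), with $\gamma/2$ in place of $\gamma$, is $O(N^{-1})$. Put $y_1=N^{-\eta_1}$. Take an integer $k>1/\eta_1$, and $k$ fixed disjoint closed arcs $I_1,\ldots,I_k$ in $[\pi/2,3\pi/2]$.

Let $Y(\theta)=X(\theta+iy')-X(\theta+iy_1)$, and let $Y^g$ be its Gaussian version. Put $W=e^Y/\E e^{Y^g}$, and let $A_l$ be the mean of $W-1$ on $I_l$. On these arcs $\E e^{Y^g}\asymp(y_1/y')^{1/2}$.

The covariance $c(\theta,\theta')$ of $Y^g$ is $O(y_1)$ between different arcs. With $d=|\theta-\theta'|$, we have $e^c\le Cy_1/(d+y')$ for $d\le y_1$, and $c=O(y_1^2/d^2)$ otherwise. Thus $\iint|e^c-1|\le Cy_1\Lambda$.

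For the Gaussian field, the expectation of a product of $2k$ factors $W-1$ is a sum over the graphs on these $2k$ points that have no isolated vertex. Each graph contributes the product of $e^c-1$ over its edges, of which there are at least $k$. The Gaussian value of $\E\prod A_l^2$ is therefore $O((y_1\Lambda)^k)=O(N^{-1})$.

If we instead expand $\prod A_l^2$ in monomials in $W$, each term has bounded expectation. By Theorem \ref{th:lap}, the true value of $\E\prod A_l^2$ is thus $O(\Lambda^4N^{-\eta})$. Outside an event whose probability has this order, some $|A_l|$ is at most $1/2$, and $X(\cdot+iy_1)\ge-\gamma\Lambda/2$. Then (\ref{eq:low}) gives
\[
S\ge cN^{1-\gamma/2}(y_1/y')^{1/2}>N^{3/2-\eta/2-\gamma}.\qquad\blacksquare
\]

{\bf Proof of Theorem \ref{th:av}.} The case $q=1$ is trivial. We fix a small $\gamma>0$, then a large $A$, then a small $\epsilon\le\gamma$. The quantities that multiply $L$ below are polynomially bounded in $N$. We can therefore replace $L$ by $N^{\pm\gamma}$, and discard the exceptional event of Proposition \ref{prop:micro}.

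\emph{The case $q<1$.} The lower bound on $\mathbf EI_q$ follows from Theorem \ref{th:typ}. Put $s=1-q$. By concavity, and since $\mu_j\le u_jS/S_p$,
\[
I_q\le(S/S_p)^q\sum_j\tilde u_j^{\,q}=(S/S_p)^q\sum_ku_k\sum_j\rho_{j-k}\tilde u_j^{-s}.
\]
Put $S'=\sum_ke^{X(w_k)}$. Using (\ref{eq:red}), (\ref{eq:loc}) and Proposition \ref{prop:micro}, we get
\[
\mathbf EI_q\le N^{O(\gamma)}\sum_j\rho_j\,\E\big(e^{-sX(w_j)}S'^{\,s}\big)+O(1).
\]
By Theorem \ref{th:lap}, $\E e^{-sX(w_j)}\le Cy^{-s^2/2}(y+|\theta_j|)^s$. Under the tilt by $e^{-sX(w_j)}$, the mean of $S'$ is at most
\[
Cy^{-1/2}\sum_k(y+|\theta_k|)^{-1}\le C\Lambda N^{3/2}.
\]
We apply Jensen's inequality under this tilt, and use $\sum_j\rho_j(y+|\theta_j|)^s\le Cy^s$. This yields
\[
\mathbf EI_q\le N^{s^2/2-s+3s/2+O(\gamma)}=N^{-\tau(q)+O(\gamma)}.
\]

\emph{The upper bound for $q>1$.} Put $s=q-1$, and assume first that $s<1/2$. We apply (\ref{eq:red}) with $G=\mu_0^q/u_0$, then (\ref{eq:phase}) and Proposition \ref{prop:micro}:
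\[
\mathbf EI_q=\E\big(2L\cos^2\!\alpha_0\;\mu_0^s\big)\le N^{O(\gamma)}\,\E\big(e^{sX(iy)}S^{-s}\big)+O(N^{-1}).
\]
The event $S>N^{3/2-2\gamma}$ contributes at most $N^{s+s^2/2-3s/2+O(\gamma)}=N^{-\tau(q)+O(\gamma)}$.

We always have $S\ge N$, because $S/N$ is the mean of $Q$ and $\log Q$ has mean zero. The other values of $S$ are thus covered by finitely many events
\[
\mathcal E_\eta=\{N^{3/2-\eta/2-2\gamma}<S\le N^{3/2-\eta/2-\gamma}\},\qquad2\gamma\le\eta<1 .
\]
With $Z$ as in Lemma \ref{le:tail}, write $e^{sX(iy)}=ZZ'$. Theorem \ref{th:lap} gives
\[
\E Z\asymp N^{(1-\eta)(s+s^2/2)},\qquad\E ZZ'^2\le CN^{\eta(2s+2s^2)}\,\E Z .
\]
By the Cauchy--Schwarz inequality and Lemma \ref{le:tail},
\[
\E(ZZ'\mathbf 1_{\mathcal E_\eta})\le(\E ZZ'^2)^{1/2}(\E Z\mathbf 1_{\mathcal E_\eta})^{1/2}\le N^{s+s^2/2+\eta(s^2-1)/2+\gamma}.
\]
The contribution of $\mathcal E_\eta$ is then at most $N^{-\tau(q)+\eta(s^2+s-1)/2+O(\gamma)}$, and $s^2+s-1<0$. This proves the bound for $q<3/2$. For $q\ge3/2$, we use $I_q\le I_{q'}$ and let $q'$ increase to $3/2$, where $\tau=1/8$.

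\emph{The lower bound for $q>1$.} Put $s=q-1$ and $\beta=\min(s,1/2)$. By convexity,
\[
I_q\ge\sum_j\tilde\mu_j^{\,q}\ge\rho_0\sum_j\mu_j\tilde\mu_j^{\,s},\qquad\rho_0\asymp N^{-\epsilon}.
\]
Hence (\ref{eq:red}) gives $\mathbf EI_q\ge\rho_0\,\E(2L\cos^2\!\alpha_0\;\tilde\mu_0^{\,s})$. By (\ref{eq:phase}) and (\ref{eq:loc}), with probability at least $1/2$ given $Q$, we have both $\cos^2\alpha_0\ge c$ and $\tilde\mu_0\ge c\,e^{X(iy)}/S$.

By Theorem \ref{th:lap} and Lemma \ref{le:up}, the event
\[
|X(iy)-(1+\beta)\log(1/y)|\le\gamma\Lambda,\qquad S\le N^{3/2+\gamma}
\]
has $\P_\beta$--probability tending to $1$. Since $\E e^{\beta X(iy)}\asymp y^{-\beta-\beta^2/2}$, its $\P$--probability is at least $N^{-\beta^2/2-O(\gamma)}$. We conclude that
\[
\mathbf EI_q\ge N^{-\beta^2/2+s(\beta-1/2)-O(\gamma)} .
\]
Up to $O(\gamma)$, the exponent is $-\tau(q)$ if $s\le1/2$, and $-1/8$ if $s\ge1/2$. Letting $\gamma\to0$ ends the proof. $\blacksquare$

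\begin{remark}
For $q>1/2$, Theorems \ref{th:typ} and \ref{th:av} also hold for the $n$--point discrete Fourier transform of $\psi$. Indeed, by the Marcinkiewicz--Zygmund inequality \cite[Chapter X]{Z}, if $1<s<\infty$ and $\deg\Phi<k$, the mean of $|\Phi|^s$ over the $k$-th roots of unity is comparable to its mean over the circle. We apply this with $s=2q$, for $k=n$ and $k=2n$.
\end{remark}

\end{document}
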